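# A short proof that SOP₁ implies SOP₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mutchnik proved that every NSOP₂ theory is NSOP₁ by developing a theory of independence for NSOP₂ theories. We give a direct proof, consisting of one lemma on indiscernible binary trees and one induction. It uses only compactness and a classical finite Ramsey theorem for trees, whose proof is included.

## 1. Introduction

Let $T$ be a complete first-order theory in an arbitrary language $L$, with monster model $\mathbb M$. Elements of $2^{<\omega}$ are called nodes. We write $\eta\nu$ for concatenation, $\eta\unlhd\nu$ when $\eta$ is an initial segment of $\nu$, and $i^k$ for the word consisting of $k$ copies of $i$.

Consider a formula $\varphi(x,y)$ and tuples $(b_\eta)_{\eta\in2^{<\omega}}$ such that $\{\varphi(x,b_{\sigma\restriction n}):n<\omega\}$ is consistent for every $\sigma\in2^\omega$. Following Džamonja and Shelah [DS], they exhibit

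- **SOP₁** if $\varphi(x,b_{\eta1})\wedge\varphi(x,b_\nu)$ is inconsistent whenever $\eta0\unlhd\nu$;
- **SOP₂** if $\varphi(x,b_\eta)\wedge\varphi(x,b_\nu)$ is inconsistent whenever $\eta,\nu$ are incomparable.

The theory is NSOP₁ (respectively NSOP₂) if no formula exhibits SOP₁ (respectively SOP₂). Allowing parameters in $\varphi$ changes nothing, since they can be appended to every $b_\eta$.

**Theorem 1 (Mutchnik [M]).** *Every NSOP₂ theory is NSOP₁.*

**Previous work.** The theorem answers a question from [DS]. To my knowledge, the only earlier proof is the one in [M], with the variants mentioned there. That proof constructs canonical coheirs by iterating a relativized broom lemma, and proves a version of Kim's lemma for them. It then establishes symmetry and a weak independence theorem for Conant-independence. Finally, it combines these with the symmetry criterion for NSOP₁ to build an instance of SOP₃. Chernikov [C] has since given a short proof that SOP₂ implies SOP₃, but he quotes [M] for Theorem 1.

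Before [M], Ahn and Kim [AK] made progress by combinatorial methods, elaborating on [DS, Claim 2.15]. They showed that in an NSOP₂ theory, consistency along a path of a strongly indiscernible tree extends to certain finite unions of paths [AK, §2]. They also showed that a theory with SOP₁ and without SOP₂ would have the antichain tree property [AK, §4]. They left open whether that property implies SOP₂.

**What is new.** We prove Theorem 1 in full without coheirs, Morley sequences, independence relations or SOP₃.

Our one lemma, Lemma 3, is a variant of the consistency results of Ahn and Kim. We prove it by a short finite induction in place of their construction on trees of height $\omega_1$. We then apply it twice. The first application, to the SOP₁ formula, essentially recovers their antichain tree.

The main new step is the second application. Here the free variable of the formula ranges over *entire finite SOP₂ trees*. The lemma places an SOP₂ tree of height $n$ so that its sets are disjoint from all the sets of an SOP₁ configuration. Induction then supplies a second SOP₂ tree of height $n$, disjoint from the first. The two form the halves of a tree of height $n+1$.

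## 2. Indiscernible binary trees

For $i\in\{0,1\}$, write $\eta<_i\nu$ if $\eta i\unlhd\nu$. Two distinct comparable nodes are related by exactly one of $<_0$ and $<_1$.

An **$i$-chain** is a set of nodes linearly ordered by $<_i$. An **$i$-set** is a set of nodes in which any two distinct comparable nodes are related by $<_i$. In particular, an antichain is both a $0$-set and a $1$-set.

An **embedding** is a map $e$ from $2^{<n}$ or $2^{<\omega}$ into $2^{<\omega}$ that preserves $<_0$ and $<_1$. Equivalently, $e(\eta)j\unlhd e(\eta j)$ whenever $j\in\{0,1\}$ and $\eta j$ is in the domain.

A **tree** is a family $c=(c_\eta)_{\eta\in2^{<\omega}}$ of finite tuples of the same sort. Its **cone** at $\mu$ is the tree $c[\mu]=(c_{\mu\eta})_{\eta\in2^{<\omega}}$. We call $c$ **indiscernible over $A$** if $(c_{e(\eta)})_\eta\equiv_A(c_\eta)_\eta$ for every embedding $e$ of $2^{<\omega}$. Such a tree has three properties.

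- **(I1)** If $\eta_0<_i\dots<_i\eta_{m-1}$, then $(c_{\eta_k})_{k<m}\equiv_A(c_{i^k})_{k<m}$.
- **(I2)** If $\rho0\unlhd\mu$ and $\rho1\unlhd\nu$, then $c[\mu]\,c[\nu]\equiv_A c[0]\,c[1]$.
- **(I3)** For $j\in\{0,1\}$, the cone $c[j]$ is indiscernible over $A\cup c_\emptyset\cup c[1-j]$.

For (I1), put $e(i^k)=\eta_k$ for $k<m$, and put $e(\eta j)=e(\eta)j$ at all remaining nodes. For (I2), use the embedding $\emptyset\mapsto\rho$, $0\eta\mapsto\mu\eta$, $1\eta\mapsto\nu\eta$. For (I3), given an embedding $e$, use the embedding that sends $j\eta$ to $je(\eta)$ and fixes all other nodes.

We need the usual existence statement for indiscernibles; compare [KK, Proposition 2.3]. It holds in every theory and is proved in the appendix.

**Fact 2.** *For every tree $b$ and small set $A$, there is a tree $c$, indiscernible over $A$, with the following property. If an $L(A)$-formula holds of $(b_{e(\eta)})_{\eta\in2^{<k}}$ for all embeddings $e$ of $2^{<k}$, then it holds of $(c_\eta)_{\eta\in2^{<k}}$.*

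## 3. From chains to $i$-sets

**Lemma 3.** *Assume $T$ is NSOP₂. Let $c$ be a tree indiscernible over $A$, let $\pi(z)$ be a partial type over $A$, let $\psi(z,y)$ be an $L$-formula, and let $i\in\{0,1\}$. If*
$$\pi(z)\cup\{\psi(z,c_{i^k}):k<\omega\}$$
*is consistent, then so is $\pi(z)\cup\{\psi(z,c_\eta):\eta\in F\}$ for every $i$-set $F$.*

*Proof.* Write $\Psi(F)=\{\psi(z,c_\eta):\eta\in F\}$ and $R_\mu=\{\mu i^k:k<\omega\}$. By (I1) and compactness, $\pi\cup\Psi(C)$ is consistent for every $i$-chain $C$. We first show that
$$\pi\cup\Psi(R_0)\cup\Psi(R_1)\ \text{ is consistent.}\tag{$*$}$$
This step is a form of the path collapse argument of [CR, Lemma 4.6].

Suppose $(*)$ fails. By compactness there are $m\ge1$ and a finite conjunction $\theta(z)$ of formulas from $\pi$ such that, with
$$\alpha_\mu(z):=\theta(z)\wedge\bigwedge_{k<m}\psi(z,c_{\mu i^k}),$$
the formula $\alpha_0\wedge\alpha_1$ is inconsistent. By (I2), $\alpha_\mu\wedge\alpha_\nu$ is inconsistent for all incomparable $\mu,\nu$.

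Define $h(\emptyset)=\emptyset$ and $h(\eta j)=h(\eta)i^mj$. This map preserves incomparability. For $\sigma\in2^\omega$, the nodes $h(\sigma{\restriction}l)i^k$ with $l<\omega$ and $k<m$ are initial segments of the word
$$i^m\,\sigma(0)\,i^m\,\sigma(1)\cdots,$$
and each is followed there by the letter $i$. So they form an $i$-chain, and $\{\alpha_{h(\sigma\restriction l)}:l<\omega\}$ is consistent. The formulas $\alpha_{h(\eta)}$ are instances of a single formula, so they exhibit SOP₂. This contradiction proves $(*)$.

By compactness, it suffices to prove the lemma for $F\subseteq2^{<n}$. We use induction on $n$, simultaneously for all $A$, $c$ and $\pi$. The case $n=0$ is trivial. Let $F\subseteq2^{<n+1}$ be an $i$-set, and let $F_j$ be the set of its nodes that begin with $j$. By (I3), we may apply the induction hypothesis to either cone $c[j]$, with a partial type that has parameters from the root and from the other cone.

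*Case 1: $\emptyset\in F$.* Then $F=\{\emptyset\}\cup F_i$, and also $R_\emptyset=\{\emptyset\}\cup R_i$. Apply the induction hypothesis to $c[i]$ and the partial type $\pi\cup\{\psi(z,c_\emptyset)\}$.

*Case 2: $\emptyset\notin F$.* By $(*)$, the induction hypothesis applies to $c[0]$ and the partial type $\pi\cup\Psi(R_1)$. It shows that
$$\pi\cup\Psi(F_0)\cup\Psi(R_1)$$
is consistent. Hence the induction hypothesis also applies to $c[1]$ and the partial type $\pi\cup\Psi(F_0)$. It shows that $\pi\cup\Psi(F_0)\cup\Psi(F_1)$ is consistent, as required. ∎

We will use the lemma together with a map $g:2^{<\omega}\to2^{<\omega}$ that has the following properties.

- **(G1)** $g$ preserves $<_0$.
- **(G2)** $g$ sends $1$-chains to antichains.
- **(G3)** The image of $g$ is a $0$-set.

Let $s(\eta)$ be obtained from $\eta$ by replacing each $0$ with $00$, and put $g(\eta)=s(\eta)0$. For all $\eta,\mu,\nu$ we have
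$$g(\eta)=s(\eta)0,\qquad g(\eta0\mu)\unrhd s(\eta)00,\qquad g(\eta1\nu)\unrhd s(\eta)1.$$
Thus $g(\eta)<_0g(\eta0\mu)$, and $g(\eta1\nu)$ is incomparable with both $g(\eta)$ and $g(\eta0\mu)$. This accounts for every pair of distinct nodes, and (G1)–(G3) follow.

## 4. Proof of the theorem

Fix an $L$-formula $\varphi(x,y)$. Write $D(b)=\varphi(\mathbb M,b)$, and write $b\perp b'$ if $D(b)\cap D(b')=\emptyset$. The relation $\perp$ is symmetric and definable without parameters. For a finite family $B$ of tuples, let $B^\perp$ be the definable set of all $b'$ such that $b'\perp b$ for every $b\in B$.

Below, $X$ and $Y$ are sets definable with parameters, in the sorts of $x$ and $y$ respectively. We relativize both tree properties to the pair $(X,Y)$.

A **witness** for $(X,Y)$ is a tree $c$ of elements of $Y$ such that

- **(W1)** $c_\eta\perp c_\nu$ whenever $\eta<_0\nu$;
- **(W2)** $X\cap\bigcap_{\eta\in C}D(c_\eta)\ne\emptyset$ for every finite $1$-chain $C$.

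Call $(X,Y)$ **large** if it has a witness. Embeddings preserve $<_0$ and $1$-chains. So by Fact 2, a large pair defined over $A$ has a witness indiscernible over $A$. Moreover, if $c$ is a witness for $(X,Y)$, then directly from the definition:

- **(L1)** $c[1]$ is a witness for $(X\cap D(c_\emptyset),\,Y)$;
- **(L2)** $c[0^m]$ is a witness for $(X,\,Y\cap\{c_{0^k}:k<m\}^\perp)$, for every $m$.

An **$n$-pattern** in $(X,Y)$ is a family $u=(u_\eta)_{\eta\in2^{<n}}$ of elements of $Y$ such that

- **(P1)** $u_\eta\perp u_\nu$ whenever $\eta,\nu$ are incomparable;
- **(P2)** $X\cap\bigcap_{\nu\unlhd\eta}D(u_\nu)\neq\emptyset$ for every $\eta\in2^{<n}$.

Being an $n$-pattern in $(X,Y)$ is expressed by a single formula over the parameters defining $X$ and $Y$.

**Proposition 4.** *Assume $T$ is NSOP₂. For every $n\ge1$, every large pair has an $n$-pattern.*

*Proof.* We use induction on $n$. For $n=1$, take the root of a witness.

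Assume the statement for $n$, and let $(X,Y)$ be large. By (L1), there is $b\in Y$ such that $(X',Y)$ is large, where $X'=X\cap D(b)$. Choose a finite set $A$ over which $X'$ and $Y$ are defined, and a witness $c$ for $(X',Y)$ that is indiscernible over $A$. Put
$$d_\eta=c_{g(\eta)}.$$

*Step 1: $d$ is a witness for $(X',Y)$.*

Condition (W1) follows from (G1). Since $c$ satisfies (W2), Lemma 3 applies to $c$ with $i=1$, $\psi=\varphi$ and $\pi=\{x\in X'\}$. If $C$ is a finite $1$-chain, then $g(C)$ is an antichain by (G2), and hence a $1$-set. The lemma gives $X'\cap\bigcap_{\eta\in C}D(d_\eta)\ne\emptyset$, which is (W2) for $d$.

*Step 2: there is an $n$-pattern $u$ in $(X',Y)$ such that $d_\eta\in u^\perp$ for all $\eta$.*

Let $z=(z_\nu)_{\nu\in2^{<n}}$. Let $\chi(z)$ be the $L(A)$-formula saying that $z$ is an $n$-pattern in $(X',Y)$, and put
$$\psi(z,y):=\bigwedge_{\nu\in2^{<n}}z_\nu\perp y.$$
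For each $m$, the pair $(X',\,Y\cap\{c_{0^k}:k<m\}^\perp)$ is large by (L2). By the induction hypothesis it has an $n$-pattern, and this pattern realizes $\chi(z)\wedge\bigwedge_{k<m}\psi(z,c_{0^k})$. Therefore
$$\{\chi(z)\}\cup\{\psi(z,c_{0^k}):k<\omega\}$$
is consistent. The image of $g$ is a $0$-set by (G3). So Lemma 3, applied to $c$ with $i=0$, shows that
$$\{\chi(z)\}\cup\{\psi(z,d_\eta):\eta\in2^{<\omega}\}$$
is consistent. Let $u$ realize it.

*Step 3: there is an $(n+1)$-pattern in $(X,Y)$.*

By Steps 1 and 2, $d$ is a witness for $(X',\,Y\cap u^\perp)$. By the induction hypothesis, this pair has an $n$-pattern $v$. Define
$$w_\emptyset=b,\qquad w_{0\eta}=u_\eta,\qquad w_{1\eta}=v_\eta\qquad(\eta\in2^{<n}).$$
All these tuples lie in $Y$. Condition (P1) holds within $u$ and within $v$, and it holds between them because $v$ lies in $u^\perp$. Condition (P2) holds for $w$ and $X$ because $u$ and $v$ satisfy it for $X'=X\cap D(b)$. So $w$ is an $(n+1)$-pattern in $(X,Y)$. ∎

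*Proof of Theorem 1.* Suppose that $T$ is NSOP₂ and that $\varphi(x,y)$ and $(b_\eta)$ exhibit SOP₁. Let $X$ and $Y$ be the full sorts of $x$ and $y$, and put $c_\eta=b_{\eta1}$.

If $\eta<_0\nu$, then $\eta0\unlhd\nu1$, so $c_\eta\perp c_\nu$. If $C$ is a finite $1$-chain, then the nodes $\eta1$ with $\eta\in C$ lie on one branch, so $\bigcap_{\eta\in C}D(c_\eta)\neq\emptyset$. Hence $(X,Y)$ is large.

By Proposition 4, $(X,Y)$ has an $n$-pattern for every $n$. By compactness, $\varphi$ exhibits SOP₂, a contradiction. ∎

**Remark.** The hypothesis NSOP₂ is applied to formulas involving $\perp$, as well as to conjunctions of instances of $\varphi$. Some such change of formula is necessary: Ahn and Kim construct a formula with SOP₁ no finite conjunction of which has SOP₂ [AK, §6].

## Appendix. Existence of indiscernible trees

This material is standard and is included to make the paper self-contained. Ramsey theorems of this kind go back to Deuber [D].

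An **$n$-subtree** is the image of an embedding of $2^{<n}$. Embeddings preserve incomparability, so they are isomorphisms onto their images for $<_0$ and $<_1$. The $0$-subtree is empty. An $(n+1)$-subtree consists of a root $\rho$, an $n$-subtree of nodes extending $\rho0$ (its left half), and an $n$-subtree of nodes extending $\rho1$ (its right half). In particular, an embedding of $2^{<n}$ is determined by its image.

**Ramsey theorem for binary trees.** *For all $k,n,r\ge1$ there is $N=N(k,n,r)$ with the following property. Whenever the $k$-subtrees contained in an $N$-subtree are coloured with $r$ colours, it contains an $n$-subtree all of whose $k$-subtrees have the same colour.*

*Proof.* We use induction on $k$.

For $k=1$ we are colouring nodes. We show by induction on $N$ that if $n_1+\dots+n_r\le N$, then for some $t$ there is an $n_t$-subtree with all nodes of colour $t$. This is trivial if some $n_t$ is $0$. Otherwise, let $t$ be the colour of the root, and apply the induction hypothesis to both halves, with $n_t$ lowered by one. If either half yields a colour other than $t$, we are done. If both yield $t$, join the two resulting subtrees to the root. So $N(1,n,r)=rn$ works.

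Now assume the theorem for $k$, and consider $r$-colourings of $(k+1)$-subtrees. Call a subtree *good* if the colour of a $(k+1)$-subtree contained in it depends only on the root of that $(k+1)$-subtree. We find numbers $M_m\geq k$ such that every coloured $M_m$-subtree contains a good $m$-subtree.

Take $M_1=k$. Given $M=M_m$, let $P=N(k,M,r)$, let $q$ be the number of $k$-subtrees of $2^{<P}$, and put
$$M_{m+1}=1+\max\{P,\,N(k,M,r^q)\}.$$
In an $M_{m+1}$-subtree with root $\rho$, fix a $P$-subtree $V$ of the right half. To each $k$-subtree $S$ of the left half, assign the function
$$S'\longmapsto\text{the colour of }\{\rho\}\cup S\cup S',$$
defined on the $k$-subtrees $S'$ of $V$. There are at most $r^q$ such functions. Choose an $M$-subtree $U_0$ of the left half whose $k$-subtrees all receive the same function. Then choose an $M$-subtree $U_1\subseteq V$ on whose $k$-subtrees that function is constant.

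All $(k+1)$-subtrees of $\{\rho\}\cup U_0\cup U_1$ with root $\rho$ now have the same colour, and every other one lies in $U_0$ or in $U_1$. Shrinking $U_0$ and $U_1$ to good $m$-subtrees therefore gives a good $(m+1)$-subtree.

Finally, in a good $rn$-subtree, colour each node by the common colour of the $(k+1)$-subtrees rooted there, choosing arbitrarily if there are none. The case $k=1$ shows that $N(k+1,n,r)=M_{rn}$ works. ∎

*Proof of Fact 2.* In variables $(y_\eta)_{\eta\in2^{<\omega}}$, we must satisfy:

1. every $L(A)$-formula $\delta((y_\eta)_{\eta\in2^{<k}})$ that holds of $(b_{e(\eta)})_{\eta\in2^{<k}}$ for all embeddings $e$ of $2^{<k}$;
2. every equivalence $\delta((y_\eta)_{\eta\in2^{<k}})\leftrightarrow\delta((y_{e(\eta)})_{\eta\in2^{<k}})$, where $\delta\in L(A)$ and $e$ is an embedding of $2^{<\omega}$.

Take finitely many of these conditions. By adding dummy variables, assume they all use the same $k\geq 1$. Choose $n\ge k$ so that all their variables are indexed in $2^{<n}$.

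Colour each $k$-subtree by the truth values of the finitely many relevant formulas $\delta$ on the corresponding tuple from $b$. The Ramsey theorem gives an embedding $f$ of $2^{<n}$ such that all $k$-subtrees of its image have the same colour. The assignment $y_\eta=b_{f(\eta)}$ satisfies the chosen conditions. Compactness finishes the proof. ∎
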